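# Sharp convergence criteria for the prescribed scalar curvature flow in dimensions n ≥ 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayer proved that the prescribed scalar curvature flow converges from all initial data in dimensions 3, 4 and 5, under conditions on the prescribed function K. We extend his five-dimensional theorem to all dimensions n ≥ 5. The result applies to every non-spherical manifold of positive Yamabe invariant when n ≤ 24, and under a condition on the Weyl tensor when n ≥ 25. We also show that Mayer's constant 1/3 and its higher-dimensional analogues are optimal. At flat critical points with a homogeneous leading term, we find an algebraic criterion that is sufficient for convergence and, in the main geometric cases, generically necessary.

## 1. Introduction

Let $(M^n,g)$ be a closed connected manifold with positive Yamabe invariant, and let $K>0$ be smooth. For $g(t)=u^{4/(n-2)}g$ consider
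$$\partial_tu=-\Big(\frac{R_{g(t)}}{K}-r\Big)u,\qquad r=\int R_{g(t)}\,dv_{g(t)},\qquad \int K\,dv_{g(t)}=1. \tag{1}$$
We say that *the flow converges* if every solution with smooth positive initial data converges in $C^\infty$ to a metric of scalar curvature $r_\infty K$.

### Known results

For constant $K$ this is the Yamabe flow, whose convergence is due to Brendle [B1, B2], given the positive mass theorem. For nonconstant $K$ and $M$ not conformal to the sphere, Mayer [M1] proved convergence in three cases:

- $n=3$;
- $n=4$ and $\Delta K/K>-c(M)$ at the critical points of $K$;
- $n=5$ and $\langle\nabla\Delta K,\nabla K\rangle\ge\kappa(\Delta K)^2$ on $\{\Delta K<0\}$ near the critical set, with $\kappa>1/3$.

He writes the last condition as a pointwise strict inequality with constant $1/3$. His proof uses the uniform version stated here.

For $n=5$, Mayer also found divergent solutions at the maxima of $1-\sum x_i^4$ and $1-|x|^4$ [M1, M2]. The second example has $\kappa=2/7$. To my knowledge, no convergence theorem for arbitrary initial data and nonconstant $K$ was known for $n\ge6$. The higher-dimensional results of [M3] and [CM] concern different flows.

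### New results

Let $n\ge5$. A compact set $\Sigma\subset M$ *admits the order* $m$ in either of two situations:

- **(G1)** $m=n-2$, and either $n\le24$ or the Weyl tensor vanishes near $\Sigma$.
- **(G2)** $m=4$, $n\ge6$, and the Weyl tensor has no zero on $\Sigma$.

We call the order *exact* if $n\le6$, or the Weyl tensor vanishes near $\Sigma$, or (G2) holds.

A critical point $x_0$ is *homogeneous of degree* $\beta$ if $K=K(x_0)+P+O(|x|^{\beta+1})$ in normal coordinates, where $P$ is a homogeneous polynomial of degree $\beta$ with $\nabla P\neq0$ away from $0$. An *incoming direction* is a critical point $\theta$ of $P|_{S^{n-1}}$ with $P(\theta)<0$. Put
$$\mathcal C=\{\nabla K=0,\ \Delta K\le0\}.$$

**Theorem A.** *Let $n\ge5$, and let $M$ not be conformal to the round sphere. Suppose that $\mathcal C$ is a finite disjoint union of compact sets $\Sigma$, each of which admits an order $m$ and satisfies (a) or (b).*

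*(a) In a neighbourhood of $\Sigma$,*
$$\langle\nabla\Delta K,\nabla K\rangle\ge\kappa(\Delta K)^2\ \text{ on }\{\Delta K<0\},\qquad\text{with }\kappa>\frac{m-2}{n-2}. \tag{2}$$
*If $n\ge6$, then also $\sum_{j=1}^3|\nabla^jK|\le C(\Delta K)_-^{\vartheta}$ there, for some $\vartheta>\frac{m-3}{m-2}$.*

*(b) $\Sigma$ is one homogeneous critical point of degree $\beta>m$, and every incoming direction satisfies*
$$\frac{\Delta P(\theta)}{P(\theta)}<\frac{(n-2)\beta(\beta-2)}{m-2}. \tag{3}$$

*Then the flow converges.*

For $n=5$, case (a) is Mayer's theorem. Case (b) is new even then, since (3) amounts to Mayer's inequality along the incoming rays only.

**Theorem B.** *Let $n\ge5$. There is a solution of (1) with $\max u(t)\to\infty$ if $K$ has a critical point $x_0$ of either of the following kinds.*

*(i) $x_0$ has exact order $m$, is homogeneous of degree $\beta>m$, and has an incoming direction $\theta_0$ at which the inequality (3) is strictly reversed. Moreover, $\theta_0$ is a nondegenerate critical point of $P|_{S^{n-1}}$, or $P$ is radial.*

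*(ii) $x_0$ is nondegenerate and $\Delta K(x_0)<0$.*

Thus (3) is necessary and sufficient when the order is exact, $P|_{S^{n-1}}$ is Morse, and equality does not occur.

**Corollary C.** *Let $M$ be as in Theorem A, and let $x_0$ have exact order $m$.*

1. *The constant in (2) is optimal. For every $\kappa<\frac{m-2}{n-2}$ there is a smooth $K>0$ with $\mathcal C=\{x_0\}$ that satisfies (a) with this $\kappa$, and for which the flow does not converge. It can be chosen flat to any prescribed finite order at $x_0$.*
2. *Let $\mathcal C=\{x_0\}$ and $P=-|x|^\beta$, with $\beta>m$ even. Put $\beta_*=\frac{m(n-2)}{n-m}$. The flow converges if $\beta>\beta_*$, and does not converge if $\beta<\beta_*$.*

On locally conformally flat manifolds, $\beta_*=(n-2)^2/2$. This is much larger than the flatness order $n-2$ in the existence theorem of Escobar and Schoen [ES].

We do not decide the equality cases in (2) and (3). For $n\ge25$ we do not treat points outside (G1) and (G2).

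The proof orders the bubbles and sums their logarithmic scales with large weights, following Bahri [Ba] and Mayer [M1]. The corrected bubbles follow Schoen's construction and [B2, KMS]. The new ingredients are a modulation estimate valid for all $n\ge5$ (Section 4), the Lyapunov function of Section 5, and the matching divergence construction (Section 7).

## 2. Preliminaries

Put
$$p=\tfrac{n+2}{n-2},\quad b=n(n-2),\quad c_n=\tfrac{n-2}{4(n-1)},\quad L=-\Delta+c_nR,\quad F(w)=Lw-bKw^p.$$
Write $\|\cdot\|$ for the $H^1$ norm and $\|\cdot\|_*$ for its dual.

Most estimates concern sequences. We suppress the index, take it large, and pass to subsequences freely. The constants $c,C>0$ do not depend on the sequence, whereas those in $O(\cdot)$ may.

### The flow

Let $S=R_{g(t)}/K$, $w=(c_nr/b)^{1/(p-1)}u$ and $\delta=\|F(w)\|_*$. Then $F(w)=\frac br(S-r)Kw^p$.

**Lemma 1.** *Solutions of (1) are global, $r$ decreases to a positive limit, and $\delta\to0$. The integral $\int_0^\infty\delta^2dt$ is bounded in terms of $r(0)$. A solution that is precompact in $H^1$ converges in $C^\infty$.*

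*Proof.* We recall the argument of [SS, B1, M1]. With $d\nu=K\,dv_{g(t)}$,
$$\partial_tS=(c_nK)^{-1}\Delta_{g(t)}S+(p-1)S(S-r),\qquad \dot r=-2\int(S-r)^2d\nu .$$
The positive Yamabe invariant bounds $r$ below. Since $\delta\le C\|S-r\|_{L^2(\nu)}$, the integral bound follows.

The maximum principle gives $S\ge-C$, so $u\le Ce^{Ct}$. By $Lu+Cu^p\ge0$, the weak Harnack inequality and the volume constraint, an upper bound for $u$ gives a positive lower bound. The Krylov–Safonov and Schauder estimates then bound all derivatives. Hence the solution is global.

For $q=\frac{n-1}2$,
$$\frac d{dt}\int S_+^q\,d\nu\le-\frac2{n-2}\int(S_+^q-r^q)(S-r)\,d\nu\le-cy,\qquad y:=\int|S-r|^{q+1}d\nu .$$
So $y$ is integrable in time. The Yamabe–Sobolev inequality and interpolation give $\dot y\le C(y+y^3)$. Hence $y\to0$, and so $\delta\to0$.

Suppose that $u$ is precompact in $H^1$. Since $q+1>n/2$, the potential in $Lu=(c_nKSu^{p-1})u$ is uniformly small in $L^{n/2}$ on small balls. Brezis–Kato iteration bounds $u$ in every $L^s$ with $s<\infty$. The potential is then bounded in some $L^s$ with $s>n/2$, so $u$ is bounded. Thus $u$ is precompact in $C^\infty$, and the Łojasiewicz–Simon theorem [Si] gives convergence. ∎

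From now on we use $\int r\,dt$ as the time variable. For some scalar function $f(t)$,
$$\partial_t(Kw^p)=-\tfrac pbF(w)+f(t)Kw^p. \tag{4}$$

### Bubbles

Choose conformal normal metrics $g_a=f_a^{4/(n-2)}g$ depending smoothly on $a\in M$ [LP]. We arrange that $f_a=1+O(|x|^2)$ and $\det g_a=1+O(|x|^{2n})$ in the $g_a$-normal coordinates $x\in T_aM$. We compute as if $\det g_a=1$; the resulting errors are smaller than the remainders displayed below.

Fix a radial cutoff $\chi$. For $\xi=(a,\mu)$ put
$$\varphi=\Big(\frac\mu{\mu^2+|x|^2}\Big)^{\frac{n-2}2},\qquad U=f_a\chi\varphi,\qquad Z=(Z_0,Z')=f_a\chi\,(\mu\partial_\mu\varphi,\,-\mu\nabla_x\varphi),$$
$$s=(\mu^2+\operatorname{dist}(a,\cdot)^2)^{1/2},\qquad \bar U=(\mu/s^2)^{\frac{n-2}2},\qquad \alpha=K(a)^{-\frac{n-2}4}.$$
Write $D=(\mu\partial_\mu,\mu\nabla_a)$ and $\dot\xi=(\dot\mu/\mu,\dot a/\mu)$.

On $\mathbb R^n$, the components of $Z/\varphi$ are $\frac{n-2}2$ times the coordinate functions of $S^n$. Hence $\int\varphi^{p-1}Z\otimes Z=c_1\mathrm{Id}$ there, with $c_1>0$. On $M$ we have $\nabla_ax=-\mathrm{Id}+O(|x|^2)$ and $\nabla_af_a=O(|x|)$. Therefore
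$$|Z|+|DZ|\le C\bar U,\qquad\int U^pZ=O(\mu^n),\qquad\int U^pDZ=-pc_1\mathrm{Id}+O(\mu^2).$$

Call $\xi$ *balanced* for $w$ if $\int Kw^pZ=0$, and put
$$e=\int|Kw^p-\alpha U^p|\,\bar U.$$
If $e+\mu\to0$, the inverse function theorem gives a locally unique balanced parameter within distance $o(\mu)$ of $\xi$. It can be continued along the flow while $e+\mu$ stays small. Differentiating $\int Kw^pZ=0$ and using (4) gives
$$\dot\xi=-\frac1{bc_1\alpha}\big(\mathrm{Id}+O(e+\mu^2)\big)\int F(w)Z,\qquad|\dot\xi|\le C\delta. \tag{5}$$

For two parameters let
$$\varepsilon_{ij}=\Big(\frac{\mu_i\mu_j}{\mu_i^2+\mu_j^2+\operatorname{dist}(a_i,a_j)^2}\Big)^{\frac{n-2}2}.$$
The triangle inequality gives
$$\bar U_i\bar U_j\le C\varepsilon_{ij}(s_i^{2-n}+s_j^{2-n}). \tag{6}$$
Integrating, we obtain for $1\le q<\frac n{n-2}$ and $\Lambda\ge1$
$$\int\bar U_i^{p+1-q}\bar U_j^q\le C\varepsilon_{ij}^q,\qquad\int s_i\bar U_i^p\bar U_j\le C\mu_i\varepsilon_{ij},\qquad\int_{s_i>\Lambda\mu_i}\bar U_i^p\bar U_j\le\frac{C\varepsilon_{ij}}{\Lambda^2}. \tag{7}$$

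### Results that we quote

**(F1) Bubbling** [St, MM]. Let $w>0$ be a bounded sequence in $H^1$ with $\|F(w)\|_*\to0$. Along a subsequence,
$$\Big\|w-\omega-\sum_{i=1}^N\alpha_iU_i\Big\|\to0,\qquad\mu_i\to0,\qquad\varepsilon_{ij}\to0\ \ (i\ne j), \tag{8}$$
where $N\ge0$, and $\omega$ is either zero or a smooth positive solution of $F(\omega)=0$.

**(F2) Nondegeneracy** [R]. The kernel of $-\Delta-bp\varphi^{p-1}$ in $\dot H^1(\mathbb R^n)$ is spanned by the components of $Z$. The operator is coercive on the functions $v$ with $\int\varphi^pv=0$ and $\int\varphi^{p-1}Zv=0$.

**(F3) Positive mass theorem.** A complete scalar-flat manifold that is asymptotically flat of order greater than $\frac{n-2}2$ has positive mass unless it is Euclidean space. This is due to Schoen and Yau for $n\le7$. See [BW] for all dimensions, and [LP] for the standard reduction and rigidity argument. We use it only under (G1).

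**(F4) The Pohozaev form** [KMS, Section 4 and Proposition A.4]. Let $d=\lfloor\frac{n-2}2\rfloor$. Let $H=\sum_{l=2}^dH^{(l)}$ be a symmetric matrix of polynomials, where $H^{(l)}$ is homogeneous of degree $l$, $H_{ii}=0$ and $H_{ij}x_j=0$. Put
$$R_1=\partial_i\partial_jH_{ij},\qquad R_2=\tfrac12|\operatorname{div}H|^2-\tfrac14|\partial H|^2,\qquad Q=\sum_l|H^{(l)}|^2\mu^{2l}|\log\mu|^{\iota_l},$$
where $\iota_l=1$ if $2l=n-2$ and $\iota_l=0$ otherwise. The equation
$$\Delta\psi+bp\varphi^{p-1}\psi=c_nR_1\varphi \tag{9}$$
has a solution $\psi=\sum_l\mu^{l-\frac{n-2}2}\psi_l(x/\mu)$. Here $\psi_l$ is linear in $H^{(l)}$, and $(1+|y|^2)^{n/2}\psi_l(y)$ is a polynomial of degree at most $l+2$ containing no spherical harmonics of degree 0 or 1. If $n\le24$, then for each $\rho>0$ and small $\mu$,
$$-\mu\partial_\mu\int_{B_\rho}(R_2\varphi^2+R_1\varphi\psi)\,dx\ \ge\ cQ-C_\rho|H|^2\mu^{n-2}. \tag{10}$$

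To compare (10) with [KMS], rescale $x=\mu y$. The term containing $H^{(k)}$ and $H^{(l)}$ becomes $-(k+l)\mu^{k+l}$ times the corresponding integral over $\mathbb R^n$, up to $O_\rho(|H|^2\mu^{n-2})$. When $k+l=n-2$, that integral is replaced by $|\log\mu|$ times the coefficient of its logarithmic divergence. The sum of these terms is a positive multiple of the Pohozaev form of [KMS].

## 3. The force exerted by the geometry

Write $g_a=\exp h$ in the coordinates $x$, and let $H=H_a$ be the Taylor polynomial of $h$ of degree $d$. Put
$$\mathfrak q(\xi)=Q+\mu^{n-2}.$$
We always have $\mathfrak q\le C\mu^3$. Near a set of order $m$ we have $\mathfrak q\ge c\mu^m$. If the order is exact, then also $\mathfrak q\le C\mu^m|\log\mu|$.

**Lemma 2.** *Let $\xi\to(x_0,0)$. There are smooth functions $V$ such that, with*
$$E=LV-bV^p,\qquad Y=(Y_0,Y')=-\frac1{bc_1}\int EZ,$$
*the following hold.*

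*(i) $c\bar U\le V\le C\bar U$ and $|\nabla V|\le C\bar U/s$. The quotient $|E|/\bar U$ is bounded and tends to $0$ in measure.*

*(ii) $\|E\|_*^2=o(\mathfrak q)$, and*
$$\|V-U\|^2+\|(L-bpV^{p-1})Z\|_*^2+\Big|\int V^pZ\Big|+|Y|=O(\mathfrak q).$$
*If $n=5$, then $Y'=o(\mathfrak q)$.*

*(iii) If $M$ is not conformal to the sphere and $x_0$ lies in a set $\Sigma$ admitting an order, then $Y_0\ge c\,\mathfrak q$, with $c$ uniform on $\Sigma$.*

*Proof.* By conformal covariance we may work in the metric $g_a$. Let $G_a=|x|^{2-n}+\Gamma_a$ be the Green function of $L$. Let $\chi_\rho$ be a radial cutoff equal to 1 on $B_\rho$ and supported in $B_{2\rho}$. Set
$$V=\chi_\rho(\varphi+\psi)+(1-\chi_\rho)\mu^{\frac{n-2}2}G_a.$$
We prove the estimates for fixed small $\rho$, up to errors $C\rho^{1/2}\mathfrak q+o(\mathfrak q)$. Then we let $\rho\to0$ slowly along the sequence. Note that $|H|^2\mu^{n-2}=o(\mathfrak q)$.

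*The ball $B_\rho$.* Put $\mathfrak h=\sum_l|H^{(l)}|s^l+s^{d+1}$. For $j\le2$ we have $|\partial^jh|\le Cs^{-j}\mathfrak h$ and $|\partial^j\psi|\le Cs^{-j}\mathfrak h\varphi$. Since $2d+4-n\ge1$, integration and the Cauchy–Schwarz inequality give
$$\int_{B_\rho}s^{-2}\mathfrak h^2\varphi^2\le C(Q+\rho\mu^{n-2}),\qquad\int_{B_\rho}s^{-2}\mathfrak h\,(s^{d+1}+\mathfrak h^2)\varphi^2\le C\rho^{1/2}\mathfrak q. \tag{11}$$

The scalar curvature has the standard expansion [B2, KMS]
$$R=\partial_i\partial_jh_{ij}-\partial_i(h_{il}\partial_jh_{jl})+R_2(h)+O(|h|^2|\partial^2h|+|h||\partial h|^2).$$
Recall that $h_{ij}x_j=0$ and $h_{ii}=0$. By the divergence theorem, the first term is orthogonal to affine functions on every sphere about $0$. The second term is the divergence of a field tangent to these spheres, so its spherical means vanish. The same holds for $(\Delta_{g_a}-\Delta)\psi$.

By (9),
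$$E=c_n(R-R_1)\varphi+c_nR\psi-(\Delta_{g_a}-\Delta)\psi-\tfrac{bp(p-1)}2\varphi^{p-2}\psi^2+O(s^{-2}\mathfrak h^3\varphi).$$
In particular,
$$E=c_n\partial_i\partial_j(h-H)_{ij}\,\varphi+O(s^{-2}\mathfrak h^2\varphi).$$
The first term here is $O(s^{d-1}\varphi)$ and is orthogonal to $Z$. So (11) yields
$$\int_{B_\rho}s^2E^2\le C\rho^{1/2}\mathfrak q,\qquad\Big|\int_{B_\rho}EZ\Big|\le C(Q+\rho\mu^{n-2}).$$

Apply $\mu\partial_\mu$ to (9), multiply by $\psi$, and integrate by parts. This gives
$$bp(p-1)\int_{B_\rho}\varphi^{p-2}\psi^2Z_0=c_n\int_{B_\rho}R_1(\psi Z_0-\varphi\,\mu\partial_\mu\psi)+O_\rho(|H|^2\mu^{n-2}).$$
Inserting this into the formula for $E$, we obtain
$$\int_{B_\rho}EZ_0=\frac{c_n}2\,\mu\partial_\mu\int_{B_\rho}(R_2\varphi^2+R_1\varphi\psi)+O(\rho^{1/2}\mathfrak q). \tag{12}$$

Inequality (10) holds under both (G1) and (G2). For $n\le24$ it is (F4). If the Weyl tensor vanishes near $a$, then $H=0$. Under (G2), the tensor $H^{(2)}$ is divergence free and bounded away from zero, so the term $-\frac14|\partial H^{(2)}|^2$ dominates. In all these cases,
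$$-\int_{B_\rho}EZ_0\ge cQ-C\rho^{1/2}\mathfrak q. \tag{13}$$

*The complement of $B_\rho$.* Outside $B_{2\rho}$ we have $E=-bV^p=O_\rho(\mu^{(n+2)/2})$. On the annulus, $|E|\le C\bar U$, because $|\partial^j\Gamma_a|\le C|x|^{4-n-j}$. Together with the bounds on $B_\rho$, this proves (i).

If $H_{x_0}\ne0$, all contributions from outside $B_\rho$ are $O_\rho(\mu^{n-2})=o(Q)$. Then (13) gives (iii).

Suppose instead that $H_{x_0}=0$. Then $L\Gamma_{x_0}=O(|x|^{d+1-n})$, so $|\partial^j\Gamma_{x_0}|\le C|x|^{d+3-n-j}$. In particular $\Gamma_{x_0}\in H^1$ near $0$. On the annulus, $\mu^{-\frac{n-2}2}E\to-L(\chi_\rho\Gamma_{x_0})$ uniformly. Hence
$$\int_{M\setminus B_\rho}s^2E^2\le C\rho\mu^{n-2},\qquad\int_{M\setminus B_\rho}EZ'=o(\mu^{n-2}).$$
Green's formula gives
$$-\int_{M\setminus B_\rho}EZ_0=\tfrac{n-2}2\mu^{n-2}\big(\mathcal I(x_0,\rho)+O(\rho)\big), \tag{14}$$
where
$$\mathcal I(a,\rho)=\int_{\partial B_\rho}\big(|x|^{2-n}\partial_\nu G_a-G_a\partial_\nu|x|^{2-n}\big).$$

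On the compact set $\{H_a=0\}$, the spherical means of $R$ are $O(|x|^{2d})$. Therefore
$$\mathcal I(a,\rho)-\mathcal I(a,0^+)=c_n\int_0^\rho\!\int_{\partial B_t}|x|^{2-n}RG_a\,dt=O(\rho)$$
uniformly, and $\mathcal I(a,0^+)$ is continuous on this set. In inverted coordinates, $G_a^{4/(n-2)}g_a$ is asymptotically flat of order $d+1>\frac{n-2}2$. Its mass is a positive multiple of $\mathcal I(a,0^+)$ (see [LP, B2]). By (F3), $\mathcal I(a,0^+)\ge c$. Now (13) and (14) give (iii).

*The remaining bounds.* Hardy's inequality $\|f\|_*^2\le C\int s^2f^2$ gives $\|E\|_*^2=o(\mathfrak q)$. The estimates above give $Y=O(\mathfrak q)$. For $n=5$ we have $Q=0$, so they give $Y'=o(\mathfrak q)$.

The bound on $\|V-U\|$ follows from (11) and the exterior estimates. Away from the cutoff region, $|(L-bpU^{p-1})Z|\le Cs^{-2}\mathfrak h\varphi$, and in that region it is $O(\mu^{(n-2)/2})$. Also $|V^{p-1}-U^{p-1}||Z|\le C\bar U^{p-1}|V-U|$. These bounds control $\|(L-bpV^{p-1})Z\|_*$.

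Finally, expand $V^p$ about $U^p$. Since $\int_{B_\rho}\varphi^{p-1}\psi Z=0$, we get $\int V^pZ=O(\mathfrak q)$. ∎

## 4. The motion of the bubbles

Define
$$X(\xi)=\frac1{c_1K(a)}\int(K-K(a))U^pZ,\qquad\mathfrak k(\xi)=\|(K-K(a))\bar U^p\|_{L^{(p+1)/p}}.$$

Consider a sequence $w$ of time slices of solutions that satisfies (8) with balanced parameters $\xi_1,\dots,\xi_N$. Put $\varepsilon_{i0}=\mu_i^{(n-2)/2}$ if $\omega>0$, and $\varepsilon_{i0}=0$ otherwise. Let $\Theta_i\to0$ be positive numbers with
$$\mathfrak q(\xi_i)=O(\Theta_i),\qquad\mathfrak k(\xi_i)^2+\mu_i^2|X(\xi_i)|=o(\Theta_i). \tag{15}$$
Put $\varepsilon=\sum_{0\le j<i}\varepsilon_{ij}$ and $\mathcal T=\varepsilon+\sum_i\Theta_i$.

**Proposition 3.** *In this situation $e_i=O(\delta+\mathcal T^{1/2})$, and*
$$\dot\xi_i=X(\xi_i)+Y_i+\sum_{0\le j\le N,\ j\ne i}I_{ij}+o(\mathcal T)+O(\delta^2+\delta\mathcal T^{1/2}). \tag{16}$$
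*For $j\ge1$ we have $|I_{ij}|\le C\varepsilon_{ij}$. If $j=0$ or $s_j(a_i)/\mu_i\to\infty$, then*
$$I_{ij}=\varepsilon_{ij}\big((c_{ij},0)+o(1)\big), \tag{17}$$
*where $c_{i0}>0$, and $c_{ij}\ge c$ for $j\ge1$.*

*Proof.* **Step 1: decomposition.** Put $W_i=\alpha_iV_i$ for $i\ge1$. If $\omega=0$, put $W_0=0$ and $\Pi=0$.

If $\omega>0$, let $\Pi$ be the $L^2$ projection onto the kernel of $L-bpK\omega^{p-1}$. For small $z$ in this kernel, the implicit function theorem gives $\omega_z$ close to $\omega$ in $C^2$ with
$$\Pi(\omega_z-\omega)=z,\qquad(1-\Pi)F(\omega_z)=0.$$
Take $W_0=\omega_z$ with $z=\Pi(w-\omega-\sum_{i\ge1}W_i)\to0$.

In both cases put $W=\sum_{i\ge0}W_i$ and $v=w-W$. Then $\|v\|\to0$ and $\Pi v=0$. With $K_i=K(a_i)$ and $\mathcal N=W^p-\sum_{i\ge0}W_i^p$,
$$F(W)=F(W_0)+\sum_{i\ge1}\big(\alpha_iE_i-b(K-K_i)W_i^p\big)-bK\mathcal N. \tag{18}$$

At each point, let $M_1\ge M_2$ be the two largest of $W_0,\dots,W_N$. Fix $q>1$ close to 1. Distinguishing the cases $W_i=M_1$ and $W_i\le M_2$ gives
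$$|\mathcal N|+(W^{p-1}-W_i^{p-1})W_i\le CM_1^{p-1}M_2,$$
$$\Big|\mathcal N-pW_i^{p-1}\sum_{j\ne i}W_j\Big|\,W_i\le CM_1^{p+1-q}M_2^q.$$
A positive $W_0$ is comparable to a bubble of scale 1. So (7) gives
$$\int M_1^{p+1-q}M_2^q=o(\varepsilon),\qquad\|M_1^{p-1}M_2\|_{L^{(p+1)/p}}^2=o(\varepsilon). \tag{19}$$

**Step 2: the remainder.** Let $A=L-bpKW^{p-1}$. We claim that, whenever $\Pi\phi=0$,
$$\|\phi\|=O\Big(\|(1-\Pi)A\phi\|_*+\sum_i\Big|\int U_i^{p-1}Z_i\phi\Big|\Big). \tag{20}$$
Otherwise there are $\phi$ with $\|\phi\|=1$ for which the expression on the right tends to 0. The weak limit of $\phi$ lies in the kernel of $L-bpK\omega^{p-1}$ and is orthogonal to it, so it vanishes. After rescaling at $\xi_i$, the weak limit solves the Euclidean linearized equation, because $\varepsilon_{ij}\to0$. It vanishes by (F2). Therefore $\int W_i^{p-1}\phi^2\to0$ for all $i\ge0$, and $\langle A\phi,\phi\rangle\ge c$. This contradicts $\langle A\phi,\phi\rangle=\langle(1-\Pi)A\phi,\phi\rangle\to0$.

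Now $F(w)=F(W)+Av+o(\|v\|)$ in $H^{-1}$. By (15), (18), (19) and Lemma 2,
$$\|(1-\Pi)F(W)\|_*=o(\mathcal T^{1/2}).$$
Expanding $\int Kw^pZ_i=0$, and using (7) and $\int V_i^pZ_i=O(\mathfrak q_i)$, gives
$$\int U_i^{p-1}Z_iv=O(\mathfrak q_i+\mathfrak k_i+\varepsilon)+o(\|v\|).$$
Hence (20) yields
$$\|v\|=O(\delta)+o(\mathcal T^{1/2}). \tag{21}$$
It follows that
$$e_i=O(\|v\|+\varepsilon+\mathfrak k_i+\|V_i-U_i\|)=O(\delta+\mathcal T^{1/2}).$$

**Step 3: testing with $Z_i$.** Lemma 2, (15) and (19) give $\|AZ_i\|_*=O(\mathcal T^{1/2})$. Since $|Z_i|\le CW$,
$$|w^p-W^p-pW^{p-1}v|\,|Z_i|\le C(W^{p-1}v^2+|v|^{p+1}).$$
By (21), therefore,
$$\int F(w)Z_i=\int F(W)Z_i+o(\mathcal T)+O(\delta^2+\delta\mathcal T^{1/2}).$$
We evaluate the terms of (18) one at a time.

- Since $F(W_0)\to0$ uniformly, $\int F(W_0)Z_i=o(\varepsilon_{i0})$.
- For $j\ne i$, Lemma 2(i) and (6) give $\int E_jZ_i=o(\varepsilon_{ij})$.
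- For $j\ne i$, (7) gives $\int(K-K_j)W_j^pZ_i=o(\varepsilon_{ij})$.
- We have $\int(K-K_i)W_i^pZ_i=c_1\alpha_iX(\xi_i)+O(\mathfrak k_i\|V_i-U_i\|)$, and the error is $o(\Theta_i)$.
- By (19), $\int K\mathcal NZ_i=c_1\alpha_i\sum_{j\ne i}I_{ij}+o(\varepsilon)$, where
$$I_{ij}=\frac p{c_1\alpha_i}\int KW_i^{p-1}W_jZ_i.$$

Inserting these in (5) gives (16).

The bound on $I_{ij}$ follows from (7). Suppose that $j=0$ or $s_j(a_i)/\mu_i\to\infty$. Then $W_j=(1+o(1))W_j(a_i)$ on $\{s_i\le\Lambda\mu_i\}$ for each fixed $\Lambda$, and (7) controls the rest of the integral. On $\mathbb R^n$,
$$p\int\varphi^{p-1}Z=\Big(\tfrac{n-2}2\int\varphi^p,\ 0\Big).$$
Since $W_j(a_i)\mu_i^{(n-2)/2}$ is comparable to $\varepsilon_{ij}$, this proves (17). ∎

Next we expand $X$. We use the flatness condition
$$\sum_{j=1}^3|\nabla^jK|\le C\sigma^{m-3+\tau}\ \text{ near }x_0, \tag{22}$$
where $\sigma\ge0$ is Lipschitz, $\sigma(x_0)=0$, $3\le m\le n-2$ and $0<\tau\le1$.

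**Lemma 4.** *There is $c_2>0$ such that, as $\xi\to(x_0,0)$,*
$$X=\frac{c_2}K\Big(\frac{\mu^2\Delta K}{n-2},\ \mu\nabla K+\frac{\mu^3\nabla\Delta K}{2(n-2)}\Big)+O(\mathcal E),\qquad\mathfrak k^2+\mu^2|X|=O(\mathcal E).$$
*Here $K$ and its derivatives are evaluated at $a$, and $\mathcal E=\mu^2|\nabla K|^2+\mu^4$. Under (22), one may instead take*
$$\mathcal E=\mu^2|\nabla K|^2+\mu^3(\sigma(a)+\mu)^{m-3+\tau}.$$

*Proof.* Expand $K$ to third order in $x$. On $\mathbb R^n$,
$$(p+1)\varphi^pZ=(\mu\partial_\mu,-\mu\nabla_x)\varphi^{p+1},\qquad\int|x|^2\varphi^{p+1}=\frac{n\mu^2}{n-2}\int\varphi^{p+1}.$$
These identities give the displayed terms. The first and second $x$-derivatives of $K$ at $0$ are the covariant ones. The third derivatives differ from the covariant ones by $O(|\nabla K|)$. The remainder is $O(\mu^4)$, and $\mathfrak k\le C(\mu|\nabla K|+\mu^2)$. This proves the first assertion.

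Under (22), put $l=m-3+\tau$. The remainder after the second-order expansion is at most $C|x|^3(\sigma(a)+|x|)^l$. Since $l+3<n$, it contributes $O(\mu^3(\sigma+\mu)^l)$. The quantities $\mu^3|\nabla\Delta K|$ and $\mu^2|X|$ obey the same bound.

The remainder after the first-order expansion is at most $C(|x|^2\sigma(a)^l+|x|^{(l+3)/2})$. Hence $\mathfrak k\le C(\mu|\nabla K|+\mu^2\sigma^l+\mu^{(l+3)/2})$. ∎

## 5. A Lyapunov function for one bubble

Assume the hypotheses of Theorem A. Near each $\Sigma$ define
$$\sigma=(\Delta K)_-^{1/(m-2)}\ \text{ in case (a)},\qquad\sigma=|x|^\gamma\ \text{ in case (b)},$$
where $\gamma=\frac{\beta-2}{m-2}>1$. In both cases $\sigma$ is Lipschitz and vanishes on $\Sigma$. In case (a) it vanishes there because (2) excludes critical points with $\Delta K<0$.

Except in case (a) with $n=5$, the hypotheses also imply (22), and $\nabla\sigma\to0$ at $\Sigma$.

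**Lemma 5.** *There is a neighbourhood $\Omega$ of $\Sigma$ with the following property. For each $\eta>0$ there is a $C^1$ function $\Phi$ on $\Omega\times(0,\infty)$ that vanishes where $\sigma\le\eta\mu$ and satisfies*
$$c\le1+\mu\partial_\mu\Phi\le C,$$
$$\mathcal D:=(1+\mu\partial_\mu\Phi)\frac{\Delta K}{n-2}+\langle\nabla_a\Phi,\nabla K\rangle\ge c\,\sigma^{m-2}-C(\eta\mu)^{m-2}. \tag{23}$$
*The constants do not depend on $\eta$. The vector $\mu\nabla_a\Phi$ is bounded. In case (a) with $n=5$, it is a nonnegative multiple of $\nabla\Delta K$. In all other cases it tends to $0$ as $a\to\Sigma$.*

*Proof.* Let $y=\log(\sigma/\eta\mu)$. Choose a smooth $f$ with $f=0$ on $(-\infty,0]$, $0\le f'\le1$, and $f'=1$ on $[1,\infty)$.

*Case (a).* Put $\Phi=-\Lambda f(y)$. By (2),
$$\mathcal D\ge\sigma^{m-2}\Big[-\frac1{n-2}+\Lambda f'(y)\Big(\frac\kappa{m-2}-\frac1{n-2}\Big)\Big].$$
For large $\Lambda$ the bracket is positive when $y\ge1$. When $y\le1$, we have $\sigma\le3\eta\mu$. This proves (23). The other claims follow from
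$$\mu\partial_\mu\Phi=\Lambda f'(y),\qquad\mu\nabla_a\Phi=-\Lambda f'(y)\frac\mu\sigma\nabla\sigma.$$

*Case (b).* Write $a=|a|\theta$ in normal coordinates at the critical point. Below, $P$, $\Delta P$ and the spherical gradient $\nabla_SP$ are evaluated at $\theta$. We have
$$\big(\Delta K,\ \langle\nabla\log|a|,\nabla K\rangle,\ \langle\nabla_a(P(\theta)),\nabla K\rangle\big)=|a|^{\beta-2}\big[(\Delta P,\ \beta P,\ |\nabla_SP|^2)+O(|a|)\big].$$

Since $\nabla P\ne0$ on the sphere, some interval $[-t_0,t_0]$ contains no critical value of $P|_{S^{n-1}}$. Choose a smooth nondecreasing function $J$ with $J=-\Lambda$ on $(-\infty,-t_0]$ and $J=1-1/\Lambda$ on $[t_0,\infty)$. Put
$$\Phi=J(P)f(y)+\Lambda'P\,f'(y/T).$$
We choose the constants in the order $\Lambda,\Lambda',T$.

For $y\ge T\ge1$ and small $|a|$, the term of $\mathcal D$ containing $J'$ is nonnegative, because $|\nabla_SP|\ge c$ wherever $J'(P)\ne0$. Hence
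$$\mathcal D\ge|a|^{\beta-2}\Big[(1-J)\frac{\Delta P}{n-2}+J\gamma\beta P+\Lambda'|\nabla_SP|^2-C|a|\Big].$$
Consider the sum of the first two terms at a critical point of $P|_{S^{n-1}}$.

- If $P<0$, it equals $\frac{\Delta P}{n-2}+\Lambda\big(\frac{\Delta P}{n-2}-\gamma\beta P\big)$. The expression in parentheses is positive by (3).
- If $P>0$, it equals $\frac{\Delta P}{\Lambda(n-2)}+(1-\frac1\Lambda)\gamma\beta P$.

So for large $\Lambda$ this sum is positive on the compact critical set of $P|_{S^{n-1}}$. For large $\Lambda'$ and small $\Omega$, the whole bracket is then at least $c$.

Next choose $T$ so large that $1+\mu\partial_\mu\Phi\ge\frac1{2\Lambda}$ everywhere. For $y\le T$ we have $|\mathcal D|\le C\sigma^{m-2}\le C(\eta\mu)^{m-2}$. This proves (23).

Finally, for $y\ge0$,
$$|\mu\nabla_a\Phi|\le C(1+y)\frac\mu{|a|}\le C\eta^{-1}|a|^{\gamma-1}.\qquad∎$$

Choose the sets $\Omega$ disjoint, and small enough that the closure of $\{\sigma>0\}$ contains no critical point of $K$ outside $\Sigma$. In case (a) this holds because $\Delta K\le0$ on that closure. Let $0\le\zeta\le1$ be a cutoff supported in the union of the sets $\Omega$ and equal to 1 near $\mathcal C$. Define
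$$\lambda=\log\mu+\zeta(a)\Phi,\qquad\ell(\xi)=e^{-BK(a)}\lambda.$$
The factor $e^{-BK}$ plays the role of the factor $1/K$ in [M1].

We have $c\le\mu\partial_\mu\lambda\le C$, and $\lambda=\log\mu$ for large $\mu$. Hence, for small $\mu$,
$$c\le\mu\partial_\mu\ell\le C,\qquad|D\ell|\le C,\qquad c|\log\mu|\le-\ell\le C|\log\mu|. \tag{24}$$

For a sequence $\xi\to(x_0,0)$ put
$$\Theta=\mu^2|\nabla K|^2|\log\mu|+\begin{cases}\mathfrak q+\mu^2\sigma^{m-2},&x_0\in\mathcal C,\\ \mu^2,&x_0\notin\mathcal C.\end{cases}$$
In Lemma 4, use the second choice of $\mathcal E$ when $n\ge6$ and $x_0\in\mathcal C$, and the first choice otherwise. Then $\mathcal E=o(\Theta)$, so (15) holds. Also $\Theta\ge\mu^{n-2}$.

**Lemma 6.** *For small $\eta$ and large $B$, we have $D\ell\cdot(X+Y)\ge c\,\Theta$.*

*Proof.* We compute
$$e^{BK}D\ell=\big(1+\zeta\mu\partial_\mu\Phi,\ \ \mu[\zeta\nabla_a\Phi+\Phi\nabla\zeta+B|\lambda|\nabla K]\big).$$
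Wherever $\Phi\nabla\zeta\ne0$, we have $|\nabla K|\ge c$. So, once $\eta$ is fixed, a large $B$ ensures that
$$\Phi\langle\nabla\zeta,\nabla K\rangle+B|\lambda||\nabla K|^2\ge|\log\mu||\nabla K|^2.$$
By Lemma 4,
$$e^{BK}D\ell\cdot(X+Y)\ge\frac{c_2\mu^2}K\Big[\zeta\mathcal D+(1-\zeta)\frac{\Delta K}{n-2}+|\log\mu||\nabla K|^2\Big]+(1+\zeta\mu\partial_\mu\Phi)Y_0+\mathcal R-o(\Theta),$$
where
$$\mathcal R=e^{BK}\mu\nabla_a\ell\cdot\Big(Y'+\frac{c_2\mu^3\nabla\Delta K}{2(n-2)K}\Big).$$

Suppose first that $x_0\notin\mathcal C$. Then $Y_0$ and $\mathcal R$ are $O(\mu^3)=o(\Theta)$. If $\nabla K(x_0)\ne0$, the logarithmic term dominates, since $\mathcal D\ge-C$. Otherwise $\Delta K(x_0)>0$, and $\zeta\Phi=0$ near $x_0$. In both cases the claim follows, with a uniform constant in the first case. In the second case the constant is comparable to $\min(1,\Delta K(x_0))$; to make it uniform, we multiply the summand $\mu^2$ in the definition of $\Theta$ by this number. This preserves (15) and $\Theta\ge\mu^{n-2}$.

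Suppose now that $x_0\in\mathcal C$, so that $\zeta=1$. By Lemma 2(iii), $Y_0\ge c\,\mathfrak q\ge c\mu^m$. For small $\eta$, this absorbs the negative term in (23).

It remains to bound $\mathcal R$. Both $Y'$ and $\mu^3\nabla\Delta K$ are $O(\Theta)$. If $\mu\nabla_a\ell\to0$, then $\mathcal R=o(\Theta)$. The only other case is (a) with $n=5$. There $Y'=o(\Theta)$, and $\mu\nabla_a\ell$ is a nonnegative multiple of $\nabla\Delta K$ up to $o(1)$. So $\mathcal R\ge-o(\Theta)$ in every case. ∎

## 6. Proof of Theorem A

Suppose that some solution does not converge. By Lemma 1 and (F1), some sequence $w(t_k)$ with $t_k\to\infty$ has a decomposition (8) with $N\ge1$. The energy bounds $N$. Choose a sequence for which $N$ is **maximal**, and choose its parameters balanced. Put
$$\mathsf d=\sum_i(\mu_i+e_i)+\sum_{1\le j<i}\varepsilon_{ij}.$$
After passing to a subsequence,
$$\mathsf d(t_k)<\frac1k,\qquad\sup_{t\ge t_k}\delta(t)^{1/(n-2)}<\frac1{k^2}.$$
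For each large $k$, continue the balanced parameters from $t_k$ up to the first time $T_k\le\infty$ at which $\mathsf d=1/k$.

At each time, number the bubbles so that $\ell(\xi_1)\ge\dots\ge\ell(\xi_N)$. For a large constant $\Lambda_0$, put
$$\Psi=\sum_{i=1}^N\Lambda_0^i\,\ell(\xi_i).$$
This function is locally Lipschitz in time. Almost everywhere, its derivative equals
$$\Psi':=\sum_i\Lambda_0^i\,D\ell(\xi_i)\cdot\dot\xi_i.$$

**Claim.** For large $k$ and all finite $t\in[t_k,T_k]$,
$$\Psi'\ge-k\delta^2,\qquad\mathsf d\le k\,\delta^{1/(n-2)}. \tag{25}$$

Suppose that (25) fails at times $t_k'$ for infinitely many $k$. Apply (F1) to $w(t'_k)$. Since $\mathsf d\to0$, the continued parameters are asymptotic to $N$ distinct bubbles of this decomposition. By maximality, there are no other bubbles. So Proposition 3 applies, with $\Theta_i$ as in Section 5.

For $1\le j<i$ we have $s_j(a_i)/\mu_i\to\infty$. Indeed, otherwise $\operatorname{dist}(a_i,a_j)=O(\mu_i)$, and $\varepsilon_{ij}\to0$ forces $\mu_j/\mu_i\to0$. Then (24) gives $\ell(\xi_j)-\ell(\xi_i)\to-\infty$, contrary to the ordering.

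Hence (17) applies whenever $j<i$. Each pair $1\le j<i$ contributes at least $(c\Lambda_0^i-C\Lambda_0^j)\varepsilon_{ij}$ to $\Psi'$. This is at least $\varepsilon_{ij}$ for a fixed large $\Lambda_0$, independent of the sequence. Each term $I_{i0}$ contributes a positive multiple of $\varepsilon_{i0}$.

Lemma 6, (16) and Young's inequality now give
$$\Psi'\ge c'\mathcal T-O(\delta^2)$$
for some $c'>0$. By (5), also $\Psi'=O(\delta)$. Thus $\mathcal T=O(\delta)$.

Since $\mu_i^{n-2}\le\mathcal T$, $\varepsilon_{ij}\le\mathcal T$ and $e_i=O(\delta+\mathcal T^{1/2})$, we get $\mathsf d=O(\delta^{1/(n-2)})$. So (25) holds at $t_k'$ for large $k$. This contradiction proves the claim.

Fix a large $k$. The second inequality in (25) keeps $\mathsf d$ below $1/k$, so $T_k=\infty$. It also gives $\mu_i\to0$, and hence $\Psi\to-\infty$ by (24). But the first inequality and $\int\delta^2<\infty$ bound $\Psi$ below. This contradiction proves the theorem. ∎

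## 7. Proof of Theorem B

We use initial data proportional to $U_\xi+\mu^n$, with $\xi$ in a small neighbourhood $\mathcal O$ of $(x_0,0)$. Let $\xi(t)$ be the balanced parameter of the solution. The integral $\int\delta^2dt$ is bounded uniformly over these data.

**Step 1: the solution stays close to one bubble.** Let
$$\mathcal F(w)=\frac12\int wLw-\frac b{p+1}\int Kw^{p+1}.$$
Along the flow, $\int wF(w)=0$. Hence $\mathcal F(w)=\frac bn(c_nr/b)^{n/2}$, which is nonincreasing.

In this step, $o(1)$ denotes quantities that tend to 0 as $\mathcal O$ shrinks. There is a constant $\mathcal F_0$ with $\mathcal F(\alpha U_\xi)=\mathcal F_0+o(1)$ on $\mathcal O$. Also $\|F(\alpha U_\xi)\|_*=o(1)$ and $\mathcal F(w(0))=\mathcal F_0+o(1)$.

Write $w=\alpha U_{\xi(t)}+v$. Suppose that $\xi(t)\in\mathcal O$ and that $\|v\|$ is below a small fixed constant. The constraints $\int wF(w)=0$ and $\int Kw^pZ=0$ give
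$$\Big|\int U^pv\Big|+\Big|\int U^{p-1}Zv\Big|\le C\|v\|^{\min(2,p)}+o(1).$$
By (F2), $\mathcal F(w)\ge\mathcal F_0+c\|v\|^2-o(1)$. So, by continuity, $\|v\|=o(1)$ for as long as $\xi(t)\in\mathcal O$.

**Step 2: the equations of motion.** Consider case (i), and write $a=|a|\theta$. By hypothesis, there is $\gamma'>\gamma=\frac{\beta-2}{m-2}$ such that
$$\frac{\Delta P}{n-2}<\gamma'\beta P<0 \tag{26}$$
on a closed neighbourhood $\mathcal U$ of $\theta_0$. If $P$ is radial, take $\mathcal U=S^{n-1}$.

In the region $\mu\le|a|^{\gamma'}$, take $\Theta=\mu^2|a|^{\beta-2}$. Exactness gives $\mathfrak q\le C\mu^m|\log\mu|=o(\Theta)$, so $Y=o(\Theta)$. Lemma 4 with $\sigma=|x|^\gamma$ gives $\mathcal E+\mu^3|\nabla\Delta K|=o(\Theta)$.

Now apply Proposition 3 with $N=1$ and $\omega=0$, arguing by contradiction along shrinking neighbourhoods. For each $\eta>0$ we obtain $\mathcal O$ and $C_\eta$ such that, in this region,
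$$\Big|\dot\xi-\frac{c_2}K\Big(\frac{\mu^2\Delta K}{n-2},\ \mu\nabla K\Big)\Big|\le\eta\Theta+C_\eta\delta^2. \tag{27}$$
Shrink $\mathcal O$ so that $|a|\le\eta$, and put $\tilde\Theta=c_2\Theta/K(a)$. Then
$$\begin{aligned}
\tfrac d{dt}\log|a|&=\tilde\Theta\,(\beta P+O(\eta))+O_\eta(\delta^2),\\
\tfrac d{dt}\log\mu&=\tilde\Theta\,\big(\tfrac{\Delta P}{n-2}+O(\eta)\big)+O_\eta(\delta^2),\\
|\dot\theta-\tilde\Theta\nabla_SP|&\le C\eta\tilde\Theta+C_\eta\delta^2\mu/|a|.
\end{aligned} \tag{28}$$

Fix a small $\eta$. Take initial parameters with $|a|=\tau$ and $\mu=\tau^{\gamma'+1}$, where $\tau\to0$. By (26) and (28), as long as $\theta\in\mathcal U$,
$$|a|\le C_\eta\tau,\qquad\mu\le C_\eta\tau|a|^{\gamma'}.$$
So, for small $\tau$, the solution can leave the region of validity of (28) only through $\theta\in\partial\mathcal U$.

**Step 3: shooting.** If $P$ is radial, there is no such exit. Otherwise we use Ważewski's retraction argument.

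In normal coordinates at $\theta_0$, split $\theta=(\theta^+,\theta^-)$ according to the positive and negative eigenspaces of the Hessian of $P|_{S^{n-1}}$. Before fixing $\eta$, choose a small box $\mathcal B=\{|\theta^\pm|\le\varrho\}$ in the interior of $\mathcal U$. The field $\nabla_SP$ points strictly outward on $|\theta^+|=\varrho$ and strictly inward on $|\theta^-|=\varrho$. Let the initial direction $\theta_1$ range over the disc $\mathcal B\cap\{\theta^-=0\}$.

Split the vector $\dot\theta-\tilde\Theta\nabla_SP$ in proportion to the two terms of its bound in (28). Call the second part $\mathbf n(t)$. It depends continuously on $(t,\theta_1)$, and $\int|\mathbf n|\,dt\to0$ uniformly as $\tau\to0$. Put
$$\tilde\theta(t)=\theta_1+\int_0^t(\dot\theta-\mathbf n).$$
Then $\tilde\theta-\theta\to0$ uniformly as $\tau\to0$, and
$$\dot{\tilde\theta}=\tilde\Theta\,\big(\nabla_SP(\tilde\theta)+O(\eta)\big).$$
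For small $\eta$ and $\tau$, the curve $\tilde\theta$ can leave $\mathcal B$ only through $|\theta^+|=\varrho$, and only transversally.

If every $\theta_1$ led to an exit, the $\theta^+$ component of the exit point would retract the disc continuously onto its boundary. This is impossible. If the disc is a point, there is no exit at all. Hence some solution satisfies (28) for all time.

For this solution, $\int\tilde\Theta\,dt=\infty$. Otherwise (28) would make $\log|a|$ and $\log\mu$ converge, and $\tilde\Theta$ would have a positive limit. Therefore $\mu\to0$ by (26), and Step 1 gives $\max u\to\infty$.

**Case (ii).** Take $\Theta=\mu^2$. By Lemma 4 and $\mathfrak q\le C\mu^3$, inequality (27) holds on all of $\mathcal O$. Thus
$$\tfrac d{dt}\log\mu\le-c\mu^2+C\delta^2,\qquad\Big|\dot a-\frac{c_2\mu^2}K\nabla K\Big|\le C\mu^3+C\mu\delta^2.$$
Start with $\mu=\tau$, so that $\mu\le C\tau$ while $\xi\in\mathcal O$. Apply Step 3 to $a$ in place of $\theta$, using a small fixed box adapted to $\nabla^2K(x_0)$. We obtain a solution that stays in $\mathcal O$ for all time. The first inequality forces $\mu\to0$. ∎

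## 8. Proof of Corollary C

For $P=-|x|^\beta$ we have $\Delta P/P=\beta(\beta+n-2)$ on the sphere. So (3) is equivalent to $\beta>\beta_*$, and part 2 follows from Theorems A and B.

For part 1, let $T=\operatorname{diag}(1,t,\dots,t)$ with $t>1$. Put $\mathsf Q=\langle Tx,x\rangle$ and $P=-\mathsf Q^{\beta/2}$, with $\beta>m$ even. With $z=|Tx|^2/\mathsf Q\ge1$,
$$\nabla P=-\beta\mathsf Q^{\beta/2-1}Tx,\qquad\Delta P=-\beta\mathsf Q^{\beta/2-1}\big(\operatorname{tr}T+(\beta-2)z\big).$$
We have $Tx\cdot\nabla\log\mathsf Q=2z$, and $Tx\cdot\nabla z\ge0$ by the Cauchy–Schwarz inequality. Therefore
$$\frac{\langle\nabla\Delta P,\nabla P\rangle}{(\Delta P)^2}\ge\frac{(\beta-2)z}{\operatorname{tr}T+(\beta-2)z}\ge\kappa_0:=\frac{\beta-2}{\operatorname{tr}T+\beta-2}.$$
For every sufficiently large $\beta$, we can choose $t$ so that $\kappa<\kappa_0<\frac{m-2}{n-2}$.

Any $K$ whose leading term at $x_0$ is a positive multiple of $P$ then satisfies (a) near $x_0$, with this $\kappa$ and with $\vartheta=\frac{\beta-3}{\beta-2}$. The direction $e_1$ is incoming and nondegenerate. There $\Delta P/P=\beta(\beta-2)/\kappa_0$, which strictly reverses (3). By Theorem B, the flow does not converge.

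It remains to arrange $\mathcal C=\{x_0\}$. Take a Morse function $f\le0$ on $M$ with a single local maximum, of value 0. Compose it with a diffeomorphism so that $f=-\mathsf Q$ near $x_0$. Every other critical point has a positive Hessian direction, and a local stretching in that direction makes $\Delta f>0$ there. Then $K=1-\epsilon(-f)^{\beta/2}$, with small $\epsilon>0$, has all the required properties. ∎
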